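\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Jam}{\mathrm{Jam}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\per}[1]{\langle#1\rangle}

\begin{document}

\title{A short proof of convergence \\ for deterministic traffic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}. We give a short proof of Blank's theorem that a
deterministic traffic flow on the infinite lattice converges to free motion
below the critical density and to jammed motion above it. The proof treats
all velocities and all numbers of lanes at once. By the known max-plus
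solution of the model, the local excess of particles is a difference of two
maxima which share all but their end terms. Hence an overloaded spot at time
$t$ requires a supercritical initial density on its whole interval of
dependence, and the theorem follows. The same formula gives the accompanying
results on invariant densities, weak attractors, the limit flux and the rate
of convergence. Several clauses of the original statements are false as
printed, among them convergence at exactly the critical density. We give
counterexamples to these clauses and prove corrected versions.

\bigskip
\noindent{\bf Keywords}: traffic flow, cellular automaton, height function,
attractor, fundamental diagram.

\bigskip
\noindent{\bf AMS Subject Classification}: Primary 37B15; Secondary 37A60,
60K35.

\section{Introduction}\label{s:intro}

Fix a number of lanes $M\ge1$ and a maximal velocity $v\ge1$, and put
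$$ w:=v+1,\qquad \rho_c:=M/w .$$
A configuration $x\in X_M:=\{0,\dots,M\}^{\Z}$ has $x_i$ particles and
$M-x_i$ holes at the site $i$. Distances are measured by
$\dist(x,y):=\sum_i(M+1)^{-|i|}|x_i-y_i|$. Label the particles by consecutive
integers so that their positions $\xi_k$ are nondecreasing in $k$. Unused
labels on the left or on the right get the position $-\infty$ or $+\infty$.
The traffic map $T=T_{v,M}$ moves all particles simultaneously:
\begin{equation}\label{e:rule}
   \xi_k\ \longmapsto\ \min\{\xi_k+v,\ \xi_{k+M}-1\}.
\end{equation}
Thus the particle $k$ drives in the lane $k\bmod M$ and advances by $v$ sites
unless the next particle of that lane is in the way. This assignment of lanes
is the `sawtooth redirection' by which the map is defined in
\cite[Section~4]{Bl}. We write $x^t:=T^tx$.

For a bounded function $f$ on $\Z$ let $\Av_+f$ and $\Av_-f$ be the upper and
lower limits of $\frac1{n+m+1}\sum_{i=-n}^mf(i)$ as $n$ and $m$ tend to
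infinity independently. The upper and lower {\em densities} and {\em fluxes}
are
$$ \rho_\pm(x):=\Av_\pm\,x_i,\qquad \Phi_\pm(x):=\Av_\pm\,V(x,i), $$
where $V(x,i)$ is the total distance covered in one step by the particles of
the site $i$. If $\rho_+(x)=\rho_-(x)$, this number is the density $\rho(x)$.
For a finite segment $x[n,m]:=x_n\dots x_m$ the density $\rho(x[n,m])$ is the
mean of its letters. A word $A=A_1\dots A_k$ is counted with multiplicity:
$$ \rho_\pm(x,A):=\Av_\pm\min_{1\le j\le k}\lfloor x_{i+j}/A_j\rfloor .$$
Here we read $b/0$ as $M-b$, so that the letter $0$ counts holes. For $M=1$
this is the usual frequency of $A$.

The limit regimes are described by the closed sets
\begin{align*}
 \Free&:=\{x:\ \text{any $w$ consecutive sites carry at most $M$ particles}\},\\
 \Jam &:=\{x:\ \text{any $w$ consecutive sites carry at least $M$ particles}\}.
\end{align*}
By (\ref{e:rule}), $\Free$ consists of the configurations in which every
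particle has velocity $v$. In $\Jam$ every hole moves one site to the left.
For $v=1$ the set $\Jam$ is the image $\Free^*$ of $\Free$ under the duality
$x_i\mapsto M-x_i$. The {\em fundamental diagram} is the function
$F(u):=\min\{vu,\,M-u\}$.

For each $0<p<1$ fix a Bernoulli measure $\mu_p$ on $X_M$ with mean $pM$ which
charges every letter. A closed invariant set $Y$ is a {\em weak attractor}
for $\mu_p$ if $\dist(x^t,Y)\to0$ on a set of positive $\mu_p$-measure.

We prove the following four theorems, numbered as their counterparts in
\cite{Bl}. The central one is Theorem~\ref{t:conv}.

\begin{theorem}[Invariance of densities]\label{t:dens}
The words $A$ with $\rho_\pm(x^t,A)=\rho_\pm(x,A)$ for all $x$ and $t$ are
exactly $A=0$ and $A=1$.
\end{theorem}

\begin{theorem}[Convergence]\label{t:conv}
\mbox{}
\begin{itemize}
\item[(a)] If $\rho_+(x)<\rho_c$, or more generally if
$\rho(x[-n,m])\le\rho_c$ for all large $n$ and $m$, then
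$\dist(x^t,\Free)=O((M+1)^{-t})$. If $\rho_-(x)>\rho_c$, or more generally if
$\rho(x[-n,m])\ge\rho_c$ for all large $n$ and $m$, the same holds for $\Jam$.
\item[(b)] If $\rho_+(x)\le\rho_c$, then
$\frac1n\sum_{t<n}\dist(x^t,\Free)\to0$. If $\rho_-(x)\ge\rho_c$, the same
holds for $\Jam$.
\item[(c)] For every $p$ the set $\Free\cup\Jam$ attracts $\mu_p$-almost every
$x$. The set of limit points of $(x^t)$ is almost surely $\Free$ if
$pM<\rho_c$, and $\Jam$ if $pM>\rho_c$. Hence $\Free\cup\Jam$ is the unique
smallest set which is a weak attractor for all the measures $\mu_p$.
\end{itemize}
\end{theorem}

\begin{theorem}[Limit flux]\label{t:flux}
For every $x\in X_M$ the following limits exist and are equal:
$$ \lim_{t\to\infty}\Phi_\pm(x^t)
   =\lim_{L\to\infty}\Av_\pm\,F\bigl(\rho(x[i+1,i+L])\bigr). $$
Their value is $F(\rho(x))$ if $x$ has a density and
$\Av_+|\rho(x[i+1,i+L])-\rho(x)|\to0$ as $L\to\infty$. This holds for periodic
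$x$, and almost surely for any shift-ergodic measure.
\end{theorem}

\begin{theorem}[Typical dynamics]\label{t:typ}
Let $x$ have a density $\rho$, as $\mu_p$-almost every $x$ does with
$\rho=pM$. Then $\frac1{2t}\sum_{|i|\le t}V(x^t,i)\to F(\rho)$. If
$\rho\ne\rho_c$, then for every $\gamma\in(0,1)$ and all large $t$ we have
$\dist(x^t,\Free\cup\Jam)\le(M+1)^{-t/\gamma}$.
\end{theorem}

These statements depart from those of \cite{Bl} (we refer throughout to the
preprint of June 2002) in five places. In each of them the printed assertion
fails, as Section~\ref{s:ex} shows.
\begin{itemize}
\item The high density limit set is given there as $\Free^*$. For $v>1$ it
has to be replaced by $\Jam$ (Example~\ref{x:dual}).
\item Convergence is asserted there also when $\rho_\pm(x)=\rho_c$. In this
case the time average in Theorem~\ref{t:conv}(b) cannot be removed
(Example~\ref{x:crit}).
\item The attractor is called `locally maximal', without a definition. In the
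usual sense it is not (Example~\ref{x:max}), so we state its uniqueness as in
Theorem~\ref{t:conv}(c).
\item The limit flux is said to be $F(\rho_\pm(x))$ for every $x$. In fact the
densities do not determine it (Example~\ref{x:flux}).
\item The rate in Theorem~\ref{t:typ} is claimed for all $p$, but the
critical value must be excluded (Example~\ref{x:rate}).
\end{itemize}

The proof in \cite{Bl} computes life-times of clusters for $v=M=1$. It then
passes to high densities by duality, to $v>1$ by a substitution, and to $M>1$
by an analysis of the lanes. The typical rate comes from large deviations. We
need none of these steps. Their place is taken by one formula
(Lemma~\ref{l:max}) and a comparison of its end terms (Lemma~\ref{l:sign}),
after which Theorem~\ref{t:conv}(a) takes three lines. The formula is known,
and we prove it from (\ref{e:rule}). The only results used without proof are
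textbook facts of probability and ergodic theory, and they enter only in the
statements about random configurations.

\section{Dynamics of heights}\label{s:height}

The sliding maximum formula below has a long history. For $v=M=1$ it appears
in the surface growth description of the automaton 184, see Belitsky and
Ferrari \cite{BF}. For $v=1$ it comes from the ultradiscrete Cole--Hopf
transformation of Nishinari and Takahashi \cite{NT}. Matsukidaira and
Nishinari \cite{MN} showed, for finitely many particles and all $v,M$, that
(\ref{e:rule}) corresponds to the recursion (\ref{e:rec}). The argument
closest to ours is that of Takahashi, Matsukidaira, Hara and Feng
\cite{TMHF}. They deduce the long time behaviour from the formula for $M=1$,
$v=1,2$ and periodic configurations, using the period to locate the maximum.
Lemma~\ref{l:sign} makes it unnecessary to locate the maximum, and so applies
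to every configuration. For $M=1$ its second half is a form of Fuk\'s's
description of the preimages of a block of $w$ holes \cite{Fu}. Extrema of
walks are used in the same way for annihilating defects in \cite{HS}.

Define $h$ by $h(0)=0$ and $h(i)-h(i-1)=x_i$. The {\em height} of $x$ is
$g(i):=h(i)-\rho_c\,i$. For $n<m$ we have
\begin{equation}\label{e:slope}
   g(m)-g(n)=(m-n)\bigl(\rho(x[n+1,m])-\rho_c\bigr).
\end{equation}

\begin{lemma}\label{l:max}
$x^t_i=\rho_c+g_t(i)-g_t(i-1)$, where
$\displaystyle g_t(i):=\max_{0\le j\le t}g(i-vt+jw)$.
\end{lemma}

\begin{proof}
Choose the labels so that $\xi_k\le i$ if and only if $k\le h(i)$. After one
step the particle $k$ is at a site $\le i$ if and only if $\xi_k\le i-v$ or
$\xi_{k+M}\le i+1$, that is, $k\le\max\{h(i-v),h(i+1)-M\}$. By induction
$x^t_i=h_t(i)-h_t(i-1)$, where $h_0=h$ and
\begin{equation}\label{e:rec}
   h_{t+1}(i)=\max\{h_t(i-v),\ h_t(i+1)-M\}.
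\end{equation}
For $g_t(i):=h_t(i)-\rho_c(i-vt)$ this reads
$g_{t+1}(i)=\max\{g_t(i-v),g_t(i+1)\}$, and iteration gives the stated
maximum.
\end{proof}

Define the {\em excess} of particles in a window of $w$ sites by
$$ e_t(i):=x^t_{i-v+1}+\dots+x^t_{i+1}-M=g_t(i+1)-g_t(i-v). $$
Then $x^t\in\Free$ means $e_t\le0$, and $x^t\in\Jam$ means $e_t\ge0$. By the
recursion for $g_t$, the map $T$ acts on $\Free$ as the shift by $v$ sites to
the right, and on $\Jam$ as the shift by one site to the left. In particular
both sets are invariant. Below $a^\pm:=\max\{\pm a,0\}$.

\begin{lemma}\label{l:sign}
Fix $i$ and $t$, and put $a_j:=g(i-v(t+1)+jw)$. Then
\begin{equation}\label{e:pm}
  e_t(i)^+=\Bigl(a_{t+1}-\max_{0\le j\le t}a_j\Bigr)^+,\qquad
  e_t(i)^-=\Bigl(a_0-\max_{1\le j\le t+1}a_j\Bigr)^+ .
\end{equation}
In particular, the initial segment $x[i-v(t+1)+1,\ i+t+1]$ has density
$>\rho_c$ if $e_t(i)>0$, and density $<\rho_c$ if $e_t(i)<0$.
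\end{lemma}

\begin{proof}
By Lemma~\ref{l:max},
$$ e_t(i)=\max\{a_1,\dots,a_{t+1}\}-\max\{a_0,\dots,a_t\}. $$
One maximum can exceed the other only through the term which the other lacks.
This gives (\ref{e:pm}). Hence a nonzero $e_t(i)$ has the sign of
$a_{t+1}-a_0=g(i+t+1)-g(i-v(t+1))$, and (\ref{e:slope}) applies.
\end{proof}

\begin{lemma}\label{l:dist}
Let $R\ge v$ be an integer. If $e_t\le0$ on $[-R,R]$, then
$\dist(x^t,\Free)\le2(M+1)^{v-R}$. Otherwise
$\dist(x^t,\Free)\ge(M+1)^{-v-R}$. The same holds for $e_t\ge0$ and $\Jam$.
\end{lemma}

\begin{proof}
In the first case, replacing $x^t_i$ by $0$ for all $|i|>R-v$ gives an element
of $\Free$. (For $\Jam$ replace it by $M$.) In the second case some letter
with $|i|\le R+v$ has to be changed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}(a)]
Let $\rho(x[-n,m])\le\rho_c$ for all $n,m\ge N$. If $|i|\le t-N$, the segment
in Lemma~\ref{l:sign} contains $[-N,N]$, and so $e_t(i)\le0$. Now apply
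Lemma~\ref{l:dist} with $R=t-N$. For $\Jam$ reverse the inequalities for
$\rho$ and $e_t$.
\end{proof}

We shall also need the behaviour of $g$ at infinity. Freeze one of $n,m$ at a
large value in the definition of $\rho_\pm$ and use (\ref{e:slope}). This
shows that
\begin{equation}\label{e:tails}
 \text{all limit points of $g(i)/i$ as $i\to\pm\infty$ lie in }
 [\rho_-(x)-\rho_c,\ \rho_+(x)-\rho_c].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:conv}(b)]
Let $\rho_+(x)\le\rho_c$ and fix $i$. If $e_t(i)>0$, then by (\ref{e:pm}) the
site $k=i+t+1$ is a record: $g(k)>g(k')$ for all $k'\in[i,k)$ with
$k'\equiv k\pmod w$. Values of $g$ in one residue class differ by integers.
So each class has at most $\max_{[i,i+n]}g+O(1)$ records in $[i,i+n]$, and
this is $o(n)$ by (\ref{e:tails}). Thus the set $\{t: e_t(i)>0\}$ has density
zero. By Lemma~\ref{l:dist}, for each $R\ge v$ we have
$\dist(x^t,\Free)\le2(M+1)^{v-R}$ outside a set of times of density zero.
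Since the metric is bounded, the claim follows.

If $\rho_-(x)\ge\rho_c$ and $e_t(i)<0$, then $i-v(t+1)$ is a record for $g$
read leftwards from $i$. The same count applies, because now
$\max_{[i-vn,i]}g=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dens}]
At most $M$ particles cross a given bond in one step. So the number of
particles in a segment changes by at most $M$, and the densities of $1$ and
$0$ are preserved.

Conversely, let the density of $A$ be preserved. Suppose that $x$ has period
$wN$ and density $\rho_c$. Lemma~\ref{l:sign} gives $e_{N-1}\equiv0$, so
$x^{N-1}$ has period $w$. Therefore the total multiplicity $c$ of $A$ over
$wN$ consecutive positions of $x$ is divisible by $N$.

Write $[a]^n$ for a run of $n$ letters $a$, and $\per{B}$ for the periodic
repetition of a word $B$. Take $x=\per{W[M]^n[0]^{vn}}$, where $W$ has $lw$
sites and $lM$ particles, so that $N=n+l$. Let $n$ be large. For $A\ne0,1$
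there are three cases.
\begin{itemize}
\item $A$ has both zero and nonzero letters. Extend $A$ to a word $W$ with
$l=|A|$. Since $A$ has multiplicity $0$ inside both runs, $c$ is positive and
independent of $n$.
\item $|A|=k\ge2$, and the letters of $A$ are all zero or all nonzero. Take
$W$ empty. Then $c=M(vN-k+1)$ or $c=(N-k+1)\min_j\lfloor M/A_j\rfloor$,
respectively.
\item $A$ is one letter $a\ge2$. Take $l=M$ and $W=[1]^M[M]^{M-1}0\dots0$.
Then $c=(N-1)\lfloor M/a\rfloor$.
\end{itemize}
In each case $c$ is congruent modulo $N$ to a fixed nonzero integer, which is
a contradiction for large $N$.
\end{proof}

\section{Dynamics of the flux}\label{s:flux}

For $M=1$, Fuk\'s \cite{Fu} computed the flux for Bernoulli initial data, and
Boccara \cite{Bo} showed that the flux does not decrease with time. Blank
\cite{Bl2} later used a coupling to obtain the fundamental diagram for time
averaged velocities of single particles. Here we deal with space averages,
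which for general configurations behave differently.

The number of particles crossing the bond $(i,i+1)$ at time $t$ is
$h_t(i)-h_{t+1}(i)$. By (\ref{e:rec}) it equals both
$h_t(i)-h_t(i-v)-e_t(i)^+$ and $M-x^t_{i+1}-e_t(i)^-$. A particle which moves
by $d$ sites crosses $d$ bonds. Summing over a segment $I$ we get
\begin{equation}\label{e:flux}
 \sum_{i\in I}V(x^t,i)=\sum_{i\in I}\bigl(vx^t_i-e_t(i)^+\bigr)+O(1)
   =\sum_{i\in I}\bigl(M-x^t_i-e_t(i)^-\bigr)+O(1),
\end{equation}
with boundary terms bounded in terms of $v$ and $M$ only. Put
$$ r_t(k):=\Bigl(g(k)-\max_{1\le j\le t+1}g(k-jw)\Bigr)^+,\qquad
   G_n(k):=\max_{0\le j\le n}g(k+jw)-g(k). $$

\begin{lemma}\label{l:tel}
We have $e_t(i)^+=r_t(i+t+1)$, \ $0\le r_{t+1}\le r_t\le wM$, \ and
$$ G_n(k)=\sum_{s=0}^{n-1}r_s(k+(s+1)w). $$
\end{lemma}

\begin{proof}
The first claim is (\ref{e:pm}). The second holds because the maximum in $r_t$
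grows with $t$ and the steps of $g$ are at most $M$. The $s$-th term of the
sum is $G_{s+1}(k)-G_s(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flux}]
A bounded change of $L$ changes $F(\rho(x[i+1,i+L]))$ by $O(1/L)$. So it is
enough to consider $f_\ell(k):=F(\rho(x[k+1,k+\ell w]))$. Put
$S_\ell(k):=(g(k+\ell w)-g(k))^+$. Clearly $S_n\le G_n$. Cutting an increment
of $g$ into pieces of length $\ell w$ and a remainder gives
$$ G_{q\ell}(k)\le\sum_{j=0}^{q-1}S_\ell(k+j\ell w)+\ell wM .$$

Let a bar denote the mean over a segment $I$, and let $o(1)$ refer to
$|I|\to\infty$ with all other parameters fixed. Shifting a bounded function
changes its mean by $o(1)$. Lemma~\ref{l:tel} therefore gives
$\overline{G_n}=\sum_{s<n}\overline{r_s}+o(1)$. As $r_s$ is nonincreasing in
$s$, the two inequalities above yield
$$ \frac{\overline{S_n}}n\le\overline{r_t}+\frac{wMt}n+o(1),\qquad
   \overline{r_t}\le\frac{\overline{S_\ell}}\ell+\frac{wM}q+o(1),$$
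the first for all $n\ge1$, $t\ge0$, and the second for $t\ge q\ell$.
On the other hand,
$$ \overline{V(x^t,\cdot)}=v\overline x-\overline{r_t}+o(1),\qquad
   \overline{f_\ell}=v\overline x-\overline{S_\ell}/\ell+o(1). $$
The first equality follows from (\ref{e:flux}) and
$\overline{x^t}=\overline x+o(1)$. The second follows from
$F(u)=vu-(wu-M)^+$ and (\ref{e:slope}). Taking upper or lower limits over
$I$, we obtain
$$ \Av_\pm f_n\ge\Phi_\pm(x^t)-\frac{wMt}n,\qquad
   \Phi_\pm(x^t)\ge\Av_\pm f_\ell-\frac{wM}q\quad(t\ge q\ell). $$
Hence $\liminf_n\Av_\pm f_n\ge\sup_t\Phi_\pm(x^t)$ and
$\liminf_t\Phi_\pm(x^t)\ge\sup_\ell\Av_\pm f_\ell$. So both limits exist and
coincide.

The second assertion holds because $F$ is Lipschitz. Its hypothesis is clear
for periodic $x$. For an ergodic measure $\mu$ with mean $\rho$, Birkhoff's
theorem gives almost surely $\rho(x)=\rho$ and
$$ \Av_+|\rho(x[i+1,i+L])-\rho|=\int|\rho(y[1,L])-\rho|\,d\mu(y). $$
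The right side tends to $0$ by the mean ergodic theorem.
\end{proof}

\section{Rate of convergence and weak attractors: \\ typical initial
configurations}\label{s:typ}

The rate requires nothing beyond the existence of the density, which for
$\mu_p$ is the strong law of large numbers.

\begin{proof}[Proof of Theorem~\ref{t:typ}]
Put $\delta:=\rho-\rho_c$. By (\ref{e:tails}), $g(i)=\delta i+o(|i|)$. Fix an
integer $K>1/\gamma$. In Lemma~\ref{l:sign} we have
$a_{t+1}-a_0=\delta wt+o(t)$, uniformly in $|i|\le Kt$. So for large $t$ we
have $e_t\le0$ on $[-Kt,Kt]$ if $\delta<0$, and $e_t\ge0$ there if $\delta>0$.
Lemma~\ref{l:dist} gives the rate.

By Lemma~\ref{l:max}, $g_t(i)=\delta i+\max\{-\delta vt,\delta t\}+o(t)$
uniformly in $|i|\le t+1$. Hence $\sum_{|i|\le t}x^t_i=2\rho t+o(t)$. If
$\delta\ne0$, then for large $t$ either $e_t^+$ or $e_t^-$ vanishes on
$[-t,t]$, and (\ref{e:flux}) gives the limit $v\rho$ for $\delta<0$ and
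$M-\rho$ for $\delta>0$. If $\delta=0$, then by Lemma~\ref{l:tel}
$$ \sum_{|i|\le t}e_t(i)^+=\sum_{k=1}^{2t+1}r_t(k)
   \le\sum_{k=1-w}^{0}\ \sum_{s=0}^tr_s(k+(s+1)w)
   =\sum_{k=1-w}^0G_{t+1}(k)=o(t), $$
and (\ref{e:flux}) gives the limit $v\rho=F(\rho)$.
\end{proof}

For the critical measure we need two standard random walk estimates.

\begin{lemma}\label{l:walk}
Let $Z_n$ be a random walk from $0$ whose i.i.d.\ steps are bounded by $M$ in
absolute value and have mean $0$ and variance $\sigma^2>0$. For fixed $C>0$,
$$ \sup_aP(|Z_n-a|\le C)=O(n^{-1/2}),\qquad
   P\Bigl(\max_{k\le n}Z_k\le C\Bigr)=O(n^{-1/2}). $$
\end{lemma}

\begin{proof}
By the Berry--Esseen theorem \cite[XVI.5]{Fe}, the distribution function of
$Z_n/(\sigma\sqrt n)$ is uniformly within $O(n^{-1/2})$ of the normal one.
This gives the first bound. Let $\tau$ be the exit time from $[-\sqrt n,C]$.
Optional stopping gives $EZ_\tau^-=EZ_\tau^+\le C+M$ and
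$$ \sigma^2E\tau=EZ_\tau^2\le(\sqrt n+C+M)E|Z_\tau|=O(\sqrt n). $$
The second event implies $Z_\tau^->\sqrt n$ or $\tau>n$. By Markov's
inequality both have probability $O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv}(c)]
{\em Attraction.} For $pM\ne\rho_c$ this is part (a). For $pM=\rho_c$ the
height $g$ is a two-sided walk as in Lemma~\ref{l:walk}. Fix $R$, and let
$B_t$ be the event that $e_t$ takes both signs on $[-R,R]$. The steps of $g$
are bounded. So by (\ref{e:pm}), on $B_t$ both $g(-vt)$ and $g(t)$ lie within
a constant $C=C(R,v,M)$ of $\max_{[-vt,t]}g$.

Split the $wt$ steps of this segment into three nearly equal blocks. On $B_t$
the walk never rises more than $C$ above its starting value in the first
block, nor in the third block read backwards. Given these two blocks, the sum
of the middle one must fall in a prescribed interval of length $2C$. The
blocks are independent, so $\mu_p(B_t)=O(t^{-3/2})$ by Lemma~\ref{l:walk}. By
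the Borel--Cantelli lemma, almost surely for every $R$ only finitely many
$B_t$ occur. Lemma~\ref{l:dist} gives $\dist(x^t,\Free\cup\Jam)\to0$.

{\em Limit points.} Let $pM<\rho_c$. By (a), almost surely all limit points
lie in $\Free$. Conversely, fix $R$ and $y\in\Free$. There are countably many
words $y[-R,R]$, so it suffices to show that almost surely
$x^t[-R,R]=y[-R,R]$ infinitely often. We may assume that $y_i=0$ for $|i|>R$.
The height $g^y$ of $y$ then satisfies $g^y(i+w)\le g^y(i)$ and tends to
$-\infty$ as $i\to+\infty$. Consider the event
$$ E:=\{x:\ x[-R,R]=y[-R,R],\ \ g(i+jw)\le g(i)
        \text{ for } -R-1\le i\le R,\ j\ge0\}. $$
Since $g$ has negative drift, for some $C$ the event
$\sup_{k>N}(g(k)-g(N))\le C$ has a positive probability, the same for all $N$.
Choose $N>R$ with $g^y(N)+C\le\min_{[-R-1,R]}g^y$. That event and the
independent event $x[-R,N]=y[-R,N]$ together imply $E$. So $\mu_p(E)>0$.

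The shift by $v$ sites is ergodic for $\mu_p$. Hence almost surely
$(x_{i-vt})_{i\in\Z}\in E$ for infinitely many $t$. For such $t$,
Lemma~\ref{l:max} gives $g_t(i)=g(i-vt)$ on $[-R-1,R]$, and therefore
$x^t[-R,R]=y[-R,R]$.

For $pM>\rho_c$ the argument is the mirror image. Take $y\in\Jam$ with
$y_i=M$ for $|i|>R$, require $g(i-jw)\le g(i)$ in $E$, and use the shifts
$(x_{i+t})_{i\in\Z}$ together with $g_t(i)=\max_{0\le j\le t}g(i+t-jw)$.

Finally, a closed set which attracts $x$ contains all limit points of $(x^t)$.
So a weak attractor for all the $\mu_p$ contains both $\Free$ and $\Jam$.
\end{proof}

\section{Exceptional configurations}\label{s:ex}

The examples below justify the five changes listed in the Introduction.

\begin{example}\label{x:dual}
Let $v=2$, $M=1$ and $x=\per{10}$, so that $\rho(x)=1/2>\rho_c$. The orbit of
$x$ consists of its two shifts. Neither belongs to the closed set $\Free^*$,
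in which any two holes are at distance at least $3$.
\end{example}

\begin{example}\label{x:crit}
Let $v=M=1$. Put $x_1x_2\ldots=1(10)\,1(10)^2\,1(10)^3\ldots$ and
$x_{1-i}=1-x_i$ for $i\ge1$. Then $\rho(x)=1/2=\rho_c$, while $g$ is even and
unbounded above. So there are infinitely many $k\ge2$ with $g(k)=g(-k)>g(j)$
for all $|j|<k$. For $t=k-2$, formula (\ref{e:pm}) gives $e_t(-1)<0<e_t(1)$,
that is, $x^t[-1,2]=0011$. Thus $x^t$ does not converge even to the union
$\Free\cup\Jam$.
\end{example}

\begin{example}\label{x:max}
The configurations $\dots000MMM\dots$ are fixed by $T$ and lie outside
$\Free\cup\Jam$. As the interface moves to the right they tend to
$\per{0}\in\Free$. So $\Free\cup\Jam$ is not the largest invariant subset of
any of its neighbourhoods.
\end{example}

\begin{example}\label{x:flux}
Let $v=M=1$. Let $x_1x_2\dots$ be the concatenation of the words
$[1]^k[0]^{3k}$, $k=1,2,\dots$, and put $x_{1-i}=x_i$. Then $\rho(x)=1/4$ and
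$F(\rho(x))=1/4$. At time $t$ only particles within distance $t+1$ of the end
of an initial run can move. These sites have density zero, so
$\Phi_\pm(x^t)=0$ for every $t$. The configuration $\per{1000}$ has the same
density and flux $1/4$.
\end{example}

\begin{example}\label{x:rate}
Let $v=1$ and $p=1/2$, with any $M$. By Donsker's theorem, the probability
that both $g(6n)$ and $g(-6n)$ exceed $\max_{[-4n,4n]}g$ has a positive limit.
So with positive probability this happens for infinitely many $n$. For such
$n$ and $t=4n$, Lemma~\ref{l:max} gives $g_t(\pm2n)\ge g(\pm6n)>g_t(0)$.
Hence $e_t(i)=g_t(i+1)-g_t(i-1)$ takes both signs on $[-2n,2n]$. By
Lemma~\ref{l:dist}, $\dist(x^t,\Free\cup\Jam)\ge(M+1)^{-t/2-1}$ at these
times.
\end{example}

\end{document}
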